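\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\S}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\BPGL}{\mathrm{BPGL}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{recollection}[definition]{Recollection}
\newtheorem{lemma}[definition]{Lemma}
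\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainrem}[mainthm]{Remark}

\begin{document}

\title{\textbf{Structured Quotients of Algebraic Cobordism}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For odd $p$ and every height $n$, we make a form of the truncated motivic Brown--Peterson spectrum $\BPGL\langle n\rangle$ into an $\E_1$-$\MGL$-algebra over $\Z[1/p]$. Algebraic Morava $K$-theories behave differently. Over a field $F$ of characteristic other than $p$, they are $\E_1$-$\MGL$-algebras at all heights if and only if $F(\mu_p)$ contains all $p$-power roots of unity. Over $\Q$, none of them is an $\E_1$-ring.
\end{abstract}

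\tableofcontents

\section{Introduction}

The basic spectra of chromatic homotopy theory are quotients of complex bordism, and all of these quotients carry coherently associative multiplications \cite{Ang08,BSS17,HW18}. Quinn--Zhu recently proved a counterpart for Real bordism \cite{QZ26}. The same quotients can be formed from algebraic cobordism $\MGL$, but there it has remained open whether they are ring spectra. The most prominent examples are the algebraic Morava $K$-theories, which were proposed by Voevodsky \cite{Voe95} and constructed by Borghesi \cite{Bor03}. Joachimi records the existence of a product on them as an open question \cite[Remark 6.3.3(6)]{Joa}. Levine--Tripathi had to work with modules over oriented theories because no product on general quotients was available \cite[Introduction]{LT15}.

Some special cases are known. Landweber exact quotients are homotopy ring spectra \cite{NSO09}, and motivic cohomology and the connective Adams summand are $\E_\infty$-rings \cite{NSO15}. Over $\C$, Stahn constructed homotopy commutative products on Morava $K$-theories at odd primes \cite[Section 2.6]{Sta21}, and $p$-complete structures can be imported from topology through \cite{GIKR}. Over arithmetic bases the topological arguments break down because $\MGL$ is not even: already the units of the base give odd homotopy classes.

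Our starting point is the strategy of Quinn--Zhu. They write a quotient as a base change from a polynomial algebra \cite[Lemma 2.7]{QZ26}, and they lift the required structure from the underlying spectrum by an evenness argument \cite[Proposition 2.3]{QZ26}. We show that both steps survive with substitutes for evenness that $\MGL$ does satisfy.

\subsubsection*{Truncated Brown--Peterson spectra}

Fix a prime $p$, localize everything at $p$, and let $L$ be the Lazard ring. In the motivic setting, Betti realization takes the role of the underlying spectrum. Over a number ring it forgets many odd classes, but these can be recovered rationally. Once the Betti realization is glued to the rationalization, what remains forgotten is even. This leads to our first main result.

\begin{mainthm}[Theorem \ref{thm:descent}]\label{main:descent}
Let $I\subseteq L$ be generated by part of a system of homogeneous polynomial generators. Suppose that some $\E_2$-$\MU$-algebra has homotopy $L/I$ as an $L$-algebra.
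\begin{enumerate}[(i)]
\item If $p$ is odd, then $\MGL/I$ admits an $\E_1$-$\MGL$-algebra structure over $\Z[1/p]$, and hence over every $\Z[1/p]$-scheme.
\item If $p=2$, the same holds over $\Z[1/2,\sqrt{-1}]$, over every field containing a totally imaginary number field, and over every field of odd characteristic.
\end{enumerate}
\end{mainthm}

No completion is involved. Hahn--Wilson's multiplication on $\BP\langle n\rangle$ \cite{HW22} provides the main examples.

\begin{maincor}[Corollary \ref{cor:BP}]\label{main:BP}
Over the bases of Theorem \ref{main:descent}, there is for every $0\le n\le\infty$ a form of $\BPGL\langle n\rangle$ which is an $\E_1$-$\MGL$-algebra.
\end{maincor}

The closest earlier result that we know is topological. Burklund--Hahn--Levy--Schlank construct a multiplicative Adams operation on $\BP\langle n\rangle$ \cite[Section 5]{BHLS23}, which one may think of as the action of a single Galois element.

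\subsubsection*{Algebraic Morava $K$-theories}

For the effective and periodic Morava $K$-theories $k(n)$ and $K(n)$, the answer depends on the arithmetic of the base.

\begin{mainthm}[Theorems \ref{thm:positive}, \ref{thm:absolute} and \ref{thm:relative}]\label{main:morava}
Let $F$ be a field of characteristic other than $p$, and let $n\ge1$.
\begin{enumerate}[(i)]
\item If $\mu_{p^\infty}\subseteq F(\mu_p)$, then $k(n)$ and $K(n)$ admit $\E_1$-$\MGL$-algebra structures.
\item If $\mu_{p^{n+1}}\not\subseteq F(\mu_p)$, then neither admits an $\E_1$-$\MGL$-algebra structure.
\item If $\mu_{p^2}\not\subseteq F(\mu_p)$, then neither admits an $\E_1$-ring structure. If moreover $p=2$, then neither admits a unital multiplication up to homotopy.
\end{enumerate}
\end{mainthm}

\begin{maincor}
The spectra $K(n)$ over $F$ are $\E_1$-$\MGL$-algebras for all $n\geq 1$ if and only if $F(\mu_p)$ contains all $p$-power roots of unity. Over a finitely generated field, only finitely many of them can be. Over $\Q$, no $K(n)$ is an $\E_1$-ring, at any prime.
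\end{maincor}

For $p=2$ and $F=\mathbb R$, an obstruction of this kind appears in an argument of Shi, recorded by Bachmann--Hahn \cite[Example 3.15]{BH22}. Theorem \ref{main:morava} shows that the phenomenon is cyclotomic. It occurs at every prime, and also over finite fields. We expect that part (i) could alternatively be extracted from the Galois approximations of Bachmann--Burklund--Xu \cite{BBX25}.

\begin{mainrem}
Two cases are not decided here. The first is Corollary \ref{main:BP} for $p=2$ over bases such as $\Z[1/2]$ or $\mathbb R$. Its $C_2$-equivariant counterpart is announced in \cite[Introduction]{QZ26}. The second is an individual $K(n)$ over a field for which $F(\mu_p)$ contains $\mu_{p^{n+1}}$ but not $\mu_{p^\infty}$. We also stress that (ii), unlike (iii), only excludes multiplications that are $\MGL$-linear.
\end{mainrem}

\subsection*{Outline}

In Section \ref{sec:quotients} we prove a lifting result for relatively even maps and deduce Theorem \ref{main:descent}. In Section \ref{sec:morava} we construct multiplications on Morava $K$-theories from polynomial algebras, and then obstruct them using the Galois action on their first $k$-invariant.

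\subsection*{Notations \& Conventions}
\begin{enumerate}[(1)]
\item Everything is $p$-local. In particular $\Q/\Z$ means $\Q/\Z_{(p)}$, and $H^{a,j}(S)$ is motivic cohomology with $\Z_{(p)}$-coefficients.
\item We write $L=\Z_{(p)}[x_1,x_2,\dots]$ with $x_i$ of weight $i$. The choice of generators is arbitrary. The coefficient of $x^{p^n}$ in the $p$-series is denoted $v_n$.
\item A quotient by a sequence of elements is the tensor product of their cofibers. We put $k(n)=\MGL/(p,x_i:i\ne p^n-1)$ and $K(n)=k(n)[x_{p^n-1}^{-1}]$.
\item A \emph{form of $\BPGL\langle n\rangle$} is a quotient $\MGL/I$ by part of a system of polynomial generators such that $\Z_{(p)}[v_1,\dots,v_n]\to L/I$ is an isomorphism.
\item Graded spectra carry the Day convolution and the weightwise $t$-structure. We regard $L$ as a discrete graded ring.
\item The $p$-adic cyclotomic character is denoted $\chi$.
\end{enumerate}

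\section{Multiplication on quotients of algebraic cobordism}\label{sec:quotients}

\subsection{A graded model}

We first move the problem into graded spectra.

\begin{construction}\label{con:graded}
Let $S$ be a scheme. The Thom spectrum of the motivic $J$-homomorphism $K\to\operatorname{Pic}(\SH)$ is the $\E_\infty$-ring $\bigoplus_w\Sigma^{2w,w}\MGL$, see \cite[Section 16]{BH21}. Grading it by rank, as in the proof of \cite[Proposition 2.1]{QZ26}, gives a symmetric monoidal functor
\[\Z\longrightarrow\Mod_{\MGL},\qquad w\longmapsto\Sigma^{2w,w}\MGL.\]
This extends to a colimit-preserving symmetric monoidal functor on graded spectra. Its right adjoint sends $\MGL$ to a graded $\E_\infty$-ring $A=A(S)$ with
\[A_w=\map_{\SH(S)}(\Sigma^{2w,w}\mathbf 1,\MGL).\]
We obtain a colimit-preserving symmetric monoidal functor $\Phi\colon\Mod_A\to\Mod_{\MGL}$.

The formal group law of $\MGL$ defines a map $L\to\pi_0A$, and $\Phi$ sends a quotient of $A$ by elements of $L$ to the corresponding quotient of $\MGL$. So it is enough to construct multiplications on quotients of $A$.
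\end{construction}

\begin{recollection}\label{rec:slice}
Let $S$ be the spectrum of a field or of a localized number ring, with $p$ invertible on $S$. The slice filtration gives a convergent spectral sequence of $L$-modules
\[H^{a,j}(S)\otimes L_{w+j}\Longrightarrow\pi_{2j-a}A_w,\]
whose differentials raise $a$ by at least $3$, see \cite[Section 8]{Hoy15} and \cite{Spi20}. There is an analogous spectral sequence with $\Z/p^r$-coefficients.
\end{recollection}

\subsection{Lifting along relatively even maps}

For the rest of this section, let $I=(x_i:i\in J)$ and $\Lambda=L/I$.

\begin{definition}
Let $C$ be a connective graded $\E_\infty$-ring with $\pi_0C=L$. A \emph{lift of $\Lambda$ to $C$} is a connective $\E_1$-$C$-algebra $R$ such that $L\otimes_CR$ is the discrete $L$-algebra $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:quotient}
The underlying $C$-module of a lift $R$ is $C/(x_i:i\in J)$.
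\end{lemma}

\begin{proof}
We have $\pi_0R=\Lambda$, so the unit extends over $C/x_i$ for each $i\in J$. Multiplying these maps in order gives a map $C/(x_i:i\in J)\to R$. After applying $L\otimes_C-$, it becomes an $L$-linear map $\Lambda\to\Lambda$ that preserves $1$. This functor is conservative on connective modules.
\end{proof}

\begin{recollection}\label{rec:tools}
We use two general facts.
\begin{enumerate}[(i)]
\item Let $1\le k\le\infty$, and consider a map of connective $\E_k$-algebras whose fiber is concentrated in one degree $i\geq0$. If $i=0$, assume that the multiplication on the fiber vanishes. Then the map is a square-zero extension, and the $\infty$-category of such extensions is equivalent to that of the classifying derivations \cite[Theorem 7.4.1.26]{HA}. For $k=1$, derivations of $R$ are bimodule maps out of $\Omega_R=\operatorname{fib}(R\otimes R\to R)$, see \cite[Theorem 7.3.5.1]{HA}.
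\item Let $C=C_0\times_{C_{01}}C_1$ be a pullback of connective $\E_\infty$-rings with $\pi_0C_0\to\pi_0C_{01}$ surjective. Let $R_0$ and $R_1$ be connective modules over $C_0$ and $C_1$ with a common base change $R_{01}$. Then $R_0\times_{R_{01}}R_1$ is connective, and its base changes are $R_0$ and $R_1$ \cite[Theorem 16.2.0.2]{SAG}. The graded version follows by summing over the weights.
\end{enumerate}
\end{recollection}

\begin{definition}
Let $C\to C'$ be a map of connective graded $\E_\infty$-rings which is the identity of $L$ on $\pi_0$. We call it \emph{relatively even} if the following hold for all $m\ge1$.
\begin{enumerate}[(i)]
\item The map $\pi_mC\to\pi_mC'$ is injective for odd $m$ and surjective for even $m$.
\item Its cokernel (for odd $m$) or kernel (for even $m$), denoted $N_m$, satisfies $\operatorname{Tor}^L_{>0}(N_m,\Lambda)=0$.
\end{enumerate}
\end{definition}

The next result is our replacement for \cite[Proposition 2.3]{QZ26}.

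\begin{proposition}\label{prop:lift}
Let $C\to C'$ be relatively even. If $\Lambda$ lifts to $C'$, then it lifts to $C$.
\end{proposition}

\begin{proof}
Consider the tower
\[C^{(m)}=\tau_{\le m}C\times_{\tau_{\le m}C'}C'.\]
Its terms are connective with $\pi_0=L$. We have $C^{(0)}=C'$, and the fiber of $C\to C^{(m)}$ is $m$-connective. The fiber of $C^{(m)}\to C^{(m-1)}$ is the fiber of $\Sigma^m\pi_mC\to\Sigma^m\pi_mC'$. This is $\Sigma^iN$, where $N=N_m$ and $i$ is the \emph{even} element of $\{m-1,m\}$. If $i=0$, then $N$ maps to zero in $\pi_0C^{(m)}$, so its multiplication vanishes. By Recollection \ref{rec:tools}(i), we get
\[C^{(m)}\simeq C^{(m-1)}\times_{L\oplus\Sigma^{i+1}N}L\]
for some map $\delta\colon C^{(m-1)}\to L\oplus\Sigma^{i+1}N$ over $L$.

Suppose that $R$ is a lift of $\Lambda$ to $C^{(m-1)}$. Put $D=\Lambda\otimes_L(L\oplus\Sigma^{i+1}N)$ and view it as a $C^{(m-1)}$-algebra through $\delta$. By the Tor condition, the fiber of $D\to\Lambda$ is $\Sigma^{i+1}Y$ for the discrete $\Lambda$-module $Y=N\otimes_L\Lambda$. So $D\to\Lambda$ is a square-zero extension of $\E_1$-$C^{(m-1)}$-algebras. The obstruction to lifting $R\to\Lambda$ through it lies in
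\[\pi_0\map_{R\otimes R^{\mathrm{op}}}(\Omega_R,\Sigma^{i+2}Y)
\cong\pi_0\map_{\Lambda\otimes_L\Lambda}(\Omega_\Lambda,\Sigma^{i+2}Y)
\cong\HH^{i+3}(\Lambda/L;Y).\]
Here all tensor products are derived, and the first isomorphism is base change along $C^{(m-1)}\to L$. Since $I$ is generated by a regular sequence, $\HH_*(\Lambda/L)$ is the divided power algebra on $I/I^2$ placed in degree $2$. It is free over $\Lambda$ and even. As $i+3$ is odd, the obstruction group vanishes.

Choose a lift $R\to D$. The induced map $(L\oplus\Sigma^{i+1}N)\otimes_{C^{(m-1)}}R\to D$ is an equivalence, since both sides are connective and it becomes one after base change to $L$. By Recollection \ref{rec:tools}(ii), the pullback $R\times_D\Lambda$ is a lift of $\Lambda$ to $C^{(m)}$. Its projection to $R$ has fiber $\Sigma^iY$.

By induction we obtain a tower of lifts $R^{(m)}$. Its limit $R^{(\infty)}$ is a connective $\E_1$-$C$-algebra. The connectivities of $C\to C^{(m)}$ and $R^{(\infty)}\to R^{(m)}$ tend to infinity. Hence $L\otimes_CR^{(\infty)}\simeq\Lambda$.
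\end{proof}

\subsection{From Betti realization to number rings}

Let $S=\operatorname{Spec}\mathcal O$. For odd $p$ we take $\mathcal O=\Z[1/p]$. For $p=2$, we let $\mathcal O$ be any principal ideal domain obtained from the integers of a totally imaginary number field by inverting an even integer. Fix an embedding $\mathcal O\subseteq\C$.

\begin{recollection}\label{rec:arithmetic}
The following facts combine the norm residue theorem with the calculations of Borel and Soul\'e, see \cite{Gei04} and \cite[Chapter VI]{Wei13}.
\begin{enumerate}[(i)]
\item We have $H^{0,0}(S)=\Z_{(p)}$. The other groups $H^{a,j}(S)$ vanish unless $a=1$ and $j\ge1$, or $a=2$ and $j\ge2$. The groups $H^{2,j}(S)$ are finite.
\item For $j\geq0$ we have $H^{0,j}(S;\Z/p^r)=H^0_{\text{\'et}}(S;\mu_{p^r}^{\otimes j})$. In particular, this group injects into $H^{0,j}(\C;\Z/p^r)$, which Betti realization maps isomorphically to $\Z/p^r$.
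\end{enumerate}
By (i), the slice spectral sequence collapses, and a single pair $(a,j)$ contributes to each degree. So $A$ is connective with $\pi_0A=L$, and for $j\ge1$ there are isomorphisms of $L$-modules
\[\pi_{2j-1}A\cong H^{1,j}(S)\otimes L,\qquad\pi_{2j}A\cong H^{2,j+1}(S)\otimes L.\]
\end{recollection}

\begin{construction}
Betti realization is symmetric monoidal and sends $\MGL$ to $\MU$. Composing it with the functor of Construction \ref{con:graded} and passing to right adjoints gives a lax symmetric monoidal functor $\Gamma$ from $\MU$-modules to graded spectra, with $\Gamma(X)_w=\Sigma^{-2w}X$. Put $B=\tau_{\ge0}\Gamma(\MU)$. Then $\pi_*B=L[\tau]$ with $\tau\in\pi_2B_{-1}$. Realization gives an $\E_\infty$-map $A\to B$, and we define
\[A'=A_\Q\times_{B_\Q}B.\]
\end{construction}

\begin{proposition}\label{prop:even}
The map $A\to A'$ is relatively even.
\end{proposition}

\begin{proof}
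Let $j\ge1$. We have $\pi_{2j}A_\Q=0$, and $\pi_*B$ is even and torsion-free. The Mayer--Vietoris sequence therefore shows that $A'$ is connective, that $\pi_0A'=L$, and that $\pi_{2j}A'=0$. So the map on $\pi_{2j}$ is surjective with kernel $H^{2,j+1}(S)\otimes L$.

For odd degrees, note that $A'_\Q\simeq A_\Q$ and $A'\otimes\Q/\Z\simeq B\otimes\Q/\Z$. We get a map of exact sequences
\[\begin{array}{ccccccccc}
0&\to&\pi_{2j}(A\otimes\Q/\Z)&\to&\pi_{2j-1}A&\to&\pi_{2j-1}A_\Q\\
&&\downarrow&&\downarrow&&\|\\
0&\to&\pi_{2j}(B\otimes\Q/\Z)&\to&\pi_{2j-1}A'&\to&\pi_{2j-1}A_\Q&\to&0.
\end{array}\]
The left vertical map is an $L$-linear map $H^{0,j}(S;\Q/\Z)\otimes L\to\Q/\Z\otimes L$. It is determined by its restriction to weight $-j$, where it is the realization map on motivic cohomology. That map is injective by Recollection \ref{rec:arithmetic}(ii). So the left and middle vertical maps are injective. The cokernel of the middle one is an extension of $H^{1,j}(S)\otimes\Q/\Z\otimes L$ by $\big((\Q/\Z)/H^{0,j}(S;\Q/\Z)\big)\otimes L$.

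Finally, every module of the form $G\otimes L$ satisfies the Tor condition, since $L$ and $\Lambda$ are flat over $\Z_{(p)}$. The condition is closed under extensions.
\end{proof}

It remains to lift $\Lambda$ to $A'$. For this, the topological multiplication must agree rationally with one defined over $A_\Q$. This is where the $\E_2$-hypothesis enters.

Let $C$ be a graded $\E_\infty$-$\Q$-algebra and let $z\in\pi_0C$ be homogeneous. Since $\Q[t]$ is a free $\E_\infty$-$\Q$-algebra, the quotient $C/z=C\otimes_{\Q[t]}\Q$ is an $\E_\infty$-$C$-algebra.

\begin{lemma}\label{lem:rational}
If $R$ is an $\E_2$-$C$-algebra in which $z$ vanishes, then there is an $\E_2$-$C$-algebra map $C/z\to R$.
\end{lemma}

\begin{proof}
Let $P$ be the free $\E_2$-$C$-algebra on the pointed module $C\to C/z$. It maps both to $R$ and to $C/z$. Up to a shift of weight, the $k$-th layer of its filtration by arity is
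\[C\otimes\big(\operatorname{Conf}_k(\mathbb R^2)_+\wedge_{\Sigma_k}S^k\big).\]
The spaces in brackets are the Snaith summands of $\Omega^2S^3$, which is rationally a circle. So the layers vanish for $k\ge2$, and the module map $C/z\to P$ is an equivalence. Hence so is its retraction $P\to C/z$, which is an $\E_2$-map.
\end{proof}

\begin{theorem}\label{thm:descent}
Suppose that $X$ is an $\E_2$-$\MU$-algebra with $\pi_*X=L/I$ as an $L$-algebra. Then $\MGL/I\in\SH(S)$ admits an $\E_1$-$\MGL$-algebra structure.
\end{theorem}

\begin{proof}
The $\E_2$-$B$-algebra $R=\tau_{\ge0}\Gamma(X)$ has homotopy $\Lambda[\tau]$. Since $L\simeq B/\tau$, it is a lift of $\Lambda$ to $B$.

Consider the $\E_\infty$-$A_\Q$-algebra $Q=\bigotimes_{i\in J}A_\Q/x_i$. Lemma \ref{lem:rational} provides algebra maps $B_\Q/x_i\to R_\Q$ for $i\in J$. The multiplication of the $\E_2$-algebra $R_\Q$ is an $\E_1$-map, so these combine to a map of $\E_1$-$B_\Q$-algebras
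\[B_\Q\otimes_{A_\Q}Q\longrightarrow R_\Q.\]
It is an equivalence, as the homotopy of both sides is the quotient $\Lambda_\Q[\tau]$ of $\pi_*B_\Q$.

The map $\pi_0A_\Q\to\pi_0B_\Q$ is an isomorphism. By Recollection \ref{rec:tools}(ii), the pullback $Q\times_{R_\Q}R$ is a connective $\E_1$-$A'$-algebra whose base change to $B$ is $R$. So it is a lift of $\Lambda$ to $A'$. Propositions \ref{prop:lift} and \ref{prop:even} now give a lift to $A$. Its underlying module is $A/(x_i:i\in J)$ by Lemma \ref{lem:quotient}, and we conclude by applying $\Phi$.
\end{proof}

Theorem \ref{main:descent} follows by base change. For $p=2$ and a field of odd characteristic $\ell$, choose an imaginary quadratic field in which $\ell$ splits. Inverting a suitable even integer prime to $\ell$ kills its class group, and the resulting ring $\mathcal O$ maps to $\F_\ell$.

\begin{corollary}\label{cor:BP}
For $0\le n\le\infty$, some form of $\BPGL\langle n\rangle$ over $S$ is an $\E_1$-$\MGL$-algebra.
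\end{corollary}

\begin{proof}
For finite $n$, Hahn--Wilson construct an $\E_3$-$\MU$-algebra $X$ such that $\Z_{(p)}[v_1,\dots,v_n]\to\pi_*X$ is an isomorphism \cite[Section 2]{HW22}. For $n=\infty$ we may take $X=\BP$. Indeed, it is an $\E_4$-ring \cite{BM13}, and being even it receives an $\E_4$-map from $\MU$ by the obstruction theory of \cite[Section 1]{CM15}. Under any orientation, the $v_i$ are polynomial generators of $\pi_*\BP$.

Complete $v_1,\dots,v_n$ to a system of polynomial generators of $L$. From each remaining generator, subtract the polynomial in the $v_i$ with the same image in $\pi_*X$. The new generators generate the kernel of $L\to\pi_*X$, so Theorem \ref{thm:descent} applies.
\end{proof}

\section{Algebraic Morava $K$-theories}\label{sec:morava}

Throughout this section, $F$ is a field of characteristic other than $p$. We write $\widehat A$ for the weightwise $p$-completion of $A$.

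\subsection{Fields with many roots of unity}

We now use the description of quotients by base change from polynomial algebras. The observation is that the obstructions to $\E_2$-maps out of such an algebra are always torsion.

\begin{lemma}\label{lem:torsionfree}
Let $C$ be a graded $\E_\infty$-ring whose odd homotopy groups are torsion-free. Then every quotient of $C$ by a sequence of homogeneous elements of $\pi_0C$ admits an $\E_1$-$C$-algebra structure.
\end{lemma}

\begin{proof}
Tensor products of $\E_1$-$C$-algebras are again such, so it suffices to treat one element $z$. Let $\S[t]$ be the flat polynomial algebra on a class of degree $0$ and of the same weight as $z$. As an $\E_2$-algebra, it is obtained from the free algebra on $t$ by attaching even-dimensional cells, see \cite[Section 5.4]{Lur15} and \cite[Proposition 3.11 and its corollary]{ABM}. Let $P_k$ denote the stages of this construction. We extend $t\mapsto z$ over them by induction.

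Let $U$ be the left adjoint of the forgetful functor from graded $\E_\infty$-$\Q$-algebras to graded $\E_2$-rings. We claim that $U(P_k)$ is free on even classes. This holds at the first stage. If it holds for $k$, then $U(P_k)$ has even homotopy, so the next attaching maps become null in it. As $U$ preserves pushouts, the claim follows for $k+1$.

Given an $\E_2$-map $P_k\to C$, the obstructions to extending it are the images of the attaching maps in the odd homotopy of $C$. The composite $P_k\to C_\Q$ factors through $U(P_k)$. So the obstructions are torsion, and therefore zero.

We obtain an $\E_2$-map $\S[t]\to C$. Base change along it is monoidal, so $C/z\simeq C\otimes_{\S[t]}\S$ is an $\E_1$-$C$-algebra, exactly as in \cite[Lemma 2.7]{QZ26}.
\end{proof}

\begin{theorem}\label{thm:positive}
Suppose that $\mu_{p^\infty}\subseteq F(\mu_p)$. Then $\MGL/(p,z_1,z_2,\dots)$ admits an $\E_1$-$\MGL$-algebra structure for every sequence of homogeneous $z_i\in L$. In particular, this holds for $k(n)$ and $K(n)$.
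\end{theorem}

\begin{proof}
The hypothesis says that the image of $\chi$ is finite of order prime to $p$. Intersecting $F$ with the $p$-cyclotomic extension of its prime field does not change this image. By base change, we may therefore assume that $F$ lies in this extension. Then $F$ has $p$-cohomological dimension at most $1$, see \cite[II.3.3]{Ser}.

The groups $H^{a,j}(F;\Z/p^r)$ are now concentrated in $a=0,1$, so Recollection \ref{rec:slice} gives
\[\pi_{2j}(A/p^r)\cong H^0(F;\mu_{p^r}^{\otimes j})\otimes L\qquad(j\ge0).\]
The Galois group acts through a group of order prime to $p$, so the transition maps in $r$ are surjective. By the Milnor sequence, $\pi_{2j}\widehat A\to\pi_{2j}(A/p)$ is surjective. Hence $\pi_{2j-1}\widehat A$ is torsion-free.

By Lemma \ref{lem:torsionfree}, the quotient $\widehat A/(p,z_1,\dots)\simeq A/(p,z_1,\dots)$ is an $\E_1$-algebra over $\widehat A$, and thus over $A$. Now apply $\Phi$. For $K(n)$, first tensor with the $\E_\infty$-$A$-algebra $A[x_{p^n-1}^{-1}]$.
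\end{proof}

\subsection{The Galois action}

Let $\overline F$ be an algebraic closure of $F$ and let $\mathcal G=\operatorname{Aut}(\overline F/F)$. The assignment
\[E\longmapsto E(\overline F)=\map_{\SH(\overline F)}(\mathbf 1,E_{\overline F})\]
is a lax symmetric monoidal functor from $\SH(F)$ to spectra with $\mathcal G$-action. Put $M=\MGL(\overline F)^\wedge_p$ and $d=2(p^n-1)$. It is known that $M$ is a model of $\MU^\wedge_p$, see \cite{BBX25}. We verify the part of this that we need.

\begin{lemma}\label{lem:galois}
\hfill
\begin{enumerate}[(i)]
\item There is a complex orientation $x$ of $M$ whose formal group law identifies $\pi_*M$ with $L\otimes\Z_p$. An element $\gamma\in\mathcal G$ with $c=\chi(\gamma)$ acts on $\pi_{2j}M$ by $c^j$, and $\gamma x=c^{-1}[c](x)$.
\item The spectra $k(n)(\overline F)$ and $K(n)(\overline F)$ agree. Call this $M$-module $R$. The canonical equivariant map $M\to R$ identifies $\pi_*R$ with a quotient $\F_p[v]$ of $\pi_*M$, where $|v|=d$ and $v$ is the image of $v_n$.
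\end{enumerate}
\end{lemma}

\begin{proof}
Over $\overline F$, the group $H^{a,j}(\overline F;\Z/p^r)$ is $\mu_{p^r}^{\otimes j}$ for $a=0$ and $j\geq0$, and zero otherwise. So a choice of compatible roots of unity gives $\pi_*\widehat A=(L\otimes\Z_p)[\tau]$ with $\tau\in\pi_2\widehat A_{-1}$. The element $\gamma$ fixes $L$ and multiplies $\tau$ by $c$. As $M=\widehat A_0$, we get $\pi_{2j}M=L_j\tau^j\otimes\Z_p$ with the stated action. Moreover, $\tau\colon\Sigma^2M\to\widehat A_{-1}$ is an equivalence.

The chosen roots of unity define a homomorphism from the constant group $\Z/p^\infty$ to $\mathbb G_m$. Pulling back the first Chern class and dividing by $\tau$ gives a class
\[x\in M^2(B\Z/p^\infty)=M^2(\CP^\infty).\]
It is an orientation, since a faithful character of $\Z/p$ has nonzero Chern class in $H^2(B\Z/p;\mu_p)$. Its formal group law is the universal one, with the coefficients in $L_j$ multiplied by $\tau^j$.

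The rational class $\log(x)$ comes from $H^2(\CP^\infty;\Q)$, so $\gamma$ fixes it. Since $\gamma$ multiplies the coefficient of $x^{j+1}$ in the logarithm by $c^j$, this says that $\log(c\cdot\gamma x)=c\log(x)$. This proves (i).

For (ii), the homotopy groups in question are the weight $0$ parts of $\F_p[\tau,x_{p^n-1}]$ and $\F_p[\tau,x_{p^n-1}^{\pm1}]$. Both equal $\F_p[\tau^{p^n-1}x_{p^n-1}]$. Finally, $v_n$ is a unit multiple of $x_{p^n-1}$ modulo $p$ and decomposables.
\end{proof}

All of our obstructions live on the two-stage Postnikov system $T=\tau_{\le d}R$. Using its $M$-module structure, we write $T^*(\CP^\infty)=(\F_p[v]/v^2)[[x]]$.

\begin{lemma}\label{lem:nontrivial}
\hfill
\begin{enumerate}[(i)]
\item If $\chi(\gamma)=1+pa$ with $a\in\Z_p^\times$, then $\gamma\colon T\to T$ induces the identity on homotopy groups but is not homotopic to the identity.
\item The spectrum $T$ is not a sum of Eilenberg--Mac\,Lane spectra.
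\end{enumerate}
\end{lemma}

\begin{proof}
In $T^*(\CP^\infty)$ we have $[p](x)=vx^{p^n}$ for degree reasons. By Lemma \ref{lem:galois}, $\gamma$ is the identity on $\pi_*T$ and
\[\gamma x=x+avx^{p^n}\ne x.\]
This proves (i). For (ii), the degree $p$ self-map of $\CP^\infty$ is zero on reduced mod $p$ cohomology, whereas it sends $x\in T^2(\CP^\infty)$ to $vx^{p^n}\neq0$.
\end{proof}

\subsection{Obstructions from the first $k$-invariant}

We use the $k$-invariants of associative ring spectra, as developed in \cite{Laz01,DS06}. We also use B\"okstedt's theorem that $\THH_*(\F_p)=\F_p[\mu]$ with $|\mu|=2$, see \cite{Bok85}.

\begin{theorem}\label{thm:absolute}
Suppose that $\mu_{p^2}\not\subseteq F(\mu_p)$. Then neither $k(n)$ nor $K(n)$ admits an $\E_1$-ring structure. If $p=2$, neither admits a unital multiplication up to homotopy.
\end{theorem}

\begin{proof}
By hypothesis, there is $\gamma\in\mathcal G$ as in Lemma \ref{lem:nontrivial}(i). In both cases we show that a multiplication would force $\gamma\simeq\id$ on $T$.

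An $\E_1$-ring structure on $k(n)$ or $K(n)$ induces one on $T$ for which $\gamma$ is an automorphism. The map $T\to\F_p$ is a square-zero extension by $\Sigma^d\F_p$, and $\gamma$ is the identity on $\F_p$ and on the fiber. By Recollection \ref{rec:tools}(i), such an automorphism is determined up to homotopy by a self-homotopy of the classifying derivation. These form the group
\[\pi_0\map_{\F_p\otimes\F_p}(\Omega_{\F_p},\Sigma^d\F_p)\cong\operatorname{Hom}(\THH_{d+1}(\F_p),\F_p).\]
It vanishes because $d+1$ is odd.

Now let $p=2$, and assume only a unital multiplication. It induces a unital multiplication $m$ on $T$ with $\gamma m\simeq m(\gamma\otimes\gamma)$. Consider the fiber sequence
\[\Sigma^d\F_2\xrightarrow{\ \iota\ }T\xrightarrow{\ \pi\ }\F_2.\]
As $\gamma$ is the identity on homotopy groups, we have $\gamma\simeq\id+\iota\theta\pi$ for a Steenrod operation $\theta$ of degree $d$. Let $m_0$ be the multiplication of $\F_2$. For connectivity reasons, unitality implies
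\[\pi m\simeq m_0(\pi\otimes\pi),\qquad m(\iota\otimes\id)\simeq\iota m_0(\id\otimes\pi),\qquad m(\id\otimes\iota)\simeq\iota m_0(\pi\otimes\id).\]
Also $\pi\iota\simeq0$. Expanding $\gamma m\simeq m(\gamma\otimes\gamma)$ therefore gives
\[\iota\,\theta m_0\,(\pi\otimes\pi)\simeq\iota\,m_0(\theta\otimes\id+\id\otimes\theta)\,(\pi\otimes\pi).\]
We may cancel $\iota$, since $H^{-1}(T\otimes T;\F_2)=0$. We may cancel $\pi\otimes\pi$, since its fiber is $d$-connective. Thus $\theta$ is primitive. The primitives of the mod $2$ Steenrod algebra are the Milnor operations, which have odd degree. So $\theta=0$.
\end{proof}

For $\MGL$-algebras we can detect more of the Galois group, because it acts nontrivially on the group containing the relative $k$-invariant. Put
\[H=\THH_*(\F_p/M).\]

\begin{lemma}\label{lem:hopf}
The group $H_2$ is one-dimensional. Let $u$ be a generator, and let $\gamma\in\mathcal G$ satisfy $\chi(\gamma)^{-1}=1+p^na$ with $a\in\Z_p^\times$. Then there is $z\in H_{2p^n}$ with
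\[\gamma z=z+au^{p^n}.\]
\end{lemma}

\begin{proof}
We first remove the torsion by adjoining a polynomial variable, as in \cite{HW18}. Let $M[y]=M\otimes\S[y]$ with $|y|=0$, where $\gamma$ acts through $M$. Consider the equivariant $\E_\infty$-map $M[y]\to\Z_p$ with $y\mapsto p$. On homotopy groups, its kernel is generated by the regular sequence $y-p,x_1,x_2,\dots$. So $\pi_*(\Z_p\otimes_{M[y]}\Z_p)$ is an exterior algebra on the suspensions of these classes.

The bar spectral sequence for $\widetilde H=\THH_*(\Z_p/M[y])$ thus starts with the divided power Hopf algebra on
\[\sigma^2(y-p),\ \sigma^2x_1,\ \sigma^2x_2,\ \dots\qquad\text{in degrees }2,4,6,\dots.\]
It collapses by evenness. So $\widetilde H$ is a connected commutative Hopf algebra over $\Z_p$, even and degreewise finite free. Rationally it is generated by the displayed classes, which are primitive. In particular, it is cocommutative. Base change along $y\mapsto0$ gives $H=\widetilde H/p$, equivariantly. Hence $H_2$ is one-dimensional.

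For $b\in\Z_p$, let $[b]$ be the $b$-th convolution power of the identity of $\widetilde H$. It is defined by the binomial series, which is finite in each degree. It is an algebra map and multiplies primitives by $b$. Put $c=\chi(\gamma)$. By Lemma \ref{lem:galois}, $\gamma$ multiplies the primitive generator of degree $2k$ by $c^{k-1}$. It follows that
\[\gamma=c^k\cdot[c^{-1}]\quad\text{on }\widetilde H_{2k},\]
since both sides are algebra maps that agree on rational generators. Reducing mod $p$, we find that $\gamma$ acts on $H$ as $[1+p^na]$. This is the convolution of the identity with $[a]\circ[p^n]$.

On a bicommutative Hopf algebra over $\F_p$, we have $[p^n](z)=(V^nz)^{p^n}$, where the Verschiebung $V$ is dual to the $p$-th power map of the dual algebra. Since $H$ is even, $V^n$ vanishes in positive degrees below $2p^n$. For $z\in H_{2p^n}$, the class $V^nz\in H_2$ is primitive, so
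\[\gamma z=z+a\,(V^nz)^{p^n}.\]
By the collapse above, the dual algebra of $H$ has polynomial associated graded. So its generator of degree $2$ is not nilpotent. Equivalently, $V^n\colon H_{2p^n}\to H_2$ is surjective. Choose $z$ with $V^nz=u$.
\end{proof}

\begin{theorem}\label{thm:relative}
Suppose that $\mu_{p^{n+1}}\not\subseteq F(\mu_p)$. Then neither $k(n)$ nor $K(n)$ admits an $\E_1$-$\MGL$-algebra structure.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:absolute}, we may assume that $\mu_{p^2}\subseteq F(\mu_p)$. Then some value of $\chi$ lies in $1+p^2\Z_p$ but not in $1+p^{n+1}\Z_p$. Raising it to a suitable $p$-power, we find $\gamma$ as in Lemma \ref{lem:hopf}.

Suppose that an $\E_1$-$\MGL$-algebra structure exists. Since $R$ is $p$-complete, $T$ becomes an $\E_1$-$M$-algebra, and $\gamma$ is an automorphism of the pair $(M,T)$. The square-zero extension $T\to\F_p$ of $M$-algebras is classified by a class in $\THH^{d+2}(\F_p/M)$. As $d+2=2p^n$, this is a linear map
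\[\kappa\colon H_{2p^n}\longrightarrow\pi_dT\cong\F_p.\]
The element $\gamma$ acts trivially on $\pi_dT$. By naturality of the $k$-invariant, we therefore have $\kappa\circ\gamma=\kappa$.

The restriction of $\kappa$ along the ring map $\THH_*(\F_p)\to H$ classifies $T$ as an $\E_1$-ring. It is nonzero, since otherwise $T$ would be the trivial extension $\F_p\oplus\Sigma^d\F_p$, contrary to Lemma \ref{lem:nontrivial}(ii). So the image $u\in H_2$ of B\"okstedt's class satisfies $\kappa(u^{p^n})\ne0$. In particular, $u$ generates $H_2$. With $z$ as in Lemma \ref{lem:hopf}, we obtain
\[\kappa(\gamma z)=\kappa(z)+a\,\kappa(u^{p^n})\ne\kappa(z),\]
which is a contradiction.
\end{proof}

\end{document}
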